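\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tS}{\widetilde S}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bub}{Bub}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theoremx}{Theorem}
\newtheorem{corollaryx}[theoremx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{definition*}{Definition}

\title{Virtual Connectedness of the Holonomy Fibers\\ of Branched Projective Structures}
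\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the connected components of the space of branched projective structures with given holonomy and branching degree $n$ on a closed surface of genus $g\ge 2$. The holonomy and the degree are arbitrary. Call a structure exceptional if its developing map is not onto, or if it is pulled back from an unbranched structure on a hyperbolic orbifold. We show that a structure can be debubbled, after lifting to a finite covering and moving branch points, if and only if it is not exceptional. We deduce that any two nonexceptional structures with the same holonomy and degree are joined by a movement of branch points in a finite covering. No structure is exceptional if $n>2g-2$, or if $n\ge1$ and the holonomy is generic.
\end{abstract}

\section*{Introduction}

\subsection*{Definition and Examples}

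By a theorem of Clebsch and Hurwitz, two ramified coverings of the Riemann sphere with the same genus and degree can be deformed into one another by moving their branch points. A branched projective structure is a ramified covering of the sphere twisted by a M\"obius monodromy. This paper is about what remains of their theorem when the monodromy is arbitrary.

Let $S$ be a closed oriented surface of genus $g\ge2$, with universal covering $\tS$ and fundamental group $\Gamma$. A map from an oriented surface to $\CP^1$ is a \emph{branched map} if it has the form $z\mapsto z^d$, $d\ge1$, in oriented topological charts. The integer $d$ is the \emph{local degree}.

\begin{definition*}
A \emph{marked branched projective structure} $\sigma$ on $S$ with \emph{holonomy} $\rho:\Gamma\to\PSL(2,\C)$ is a $\rho$-equivariant branched map $f:\tS\to\CP^1$, up to isotopies of $S$. The map $f$ is the \emph{developing map}. The \emph{branching degree} is the sum of the numbers $d-1$ over the points of $S$.
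\end{definition*}

Let $\mathcal M_{n,\rho}$ be the space of structures with holonomy $\rho$ and branching degree $n$. Two structures are \emph{equivalent} if they are joined by a path in this space, that is, by a movement of branch points. Four examples play a role below.

\paragraph*{Coverings of the sphere} A nonconstant meromorphic function on a compact Riemann surface is a structure with trivial holonomy.

\paragraph*{Branched hyperbolic and affine structures} These are the structures whose developing map takes values in an invariant round disc, or in an invariant copy of $\C$.

\paragraph*{Pullbacks} Let $\Lambda$ be a cocompact Fuchsian group, and let $\varphi:\HH\to\CP^1$ be the developing map of an unbranched projective structure on the orbifold $\HH/\Lambda$. A ramified covering of orbifolds $S\to\HH/\Lambda$ lifts to an equivariant map $h:\tS\to\HH$, and $\varphi\circ h$ is a structure on $S$. Its developing map is often onto.

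\paragraph*{Bubblings} Cut a structure along an arc that develops injectively, cut $\CP^1$ along the developed arc, and glue the two surfaces together. This surgery, called \emph{bubbling}, preserves the holonomy and adds $2$ to the branching degree. Its inverse is \emph{debubbling}.

\subsection*{Main Result}

Billon \cite{Bil} showed that the structures of genus $g$ and degree $n$ form an analytic space $\mathcal P_g(n)$, and that the holonomy map is a submersion over nonelementary representations. Its fibers there are the manifolds $\mathcal M_{n,\rho}$ of \cite[Appendix]{CDF}. This describes the fibers locally. The first global question is to find their connected components. It is raised by Calsamiglia, Deroin and Francaviglia in \cite[Section 1.1]{CDF}, and it is a form of Problem 12.1.2 of Gallo, Kapovich and Marden \cite{GKM}.

The main theorem of \cite{CDF} says that $\mathcal M_{n,\rho}$ is connected when $\rho$ is quasi-Fuchsian and $n>0$. The heart of the proof is that every such structure can be debubbled after moving branch points; see also \cite{Ruf}. The argument relies on the invariant decomposition of the sphere into two discs, which has no analog for a dense holonomy group. It is also observed in \cite{CDF} that, by a theorem of Baba \cite{Bab}, the bubblings of unbranched structures with a given purely loxodromic holonomy lie in one component, and that other components can exist: a branched hyperbolic structure is never equivalent to a bubbling, because its developing map is not onto. For related work on translation and hyperbolic structures, see \cite{CDF2} and \cite{DT,Lin}.

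We show that, up to finite coverings, there is exactly one more obstruction.

\begin{definition*}
A structure is \emph{exceptional} if its developing map is not onto, or if it is the pullback of an unbranched structure on a closed hyperbolic orbifold. Two structures are \emph{virtually equivalent} if their lifts to some finite unramified covering of $S$ are equivalent.
\end{definition*}

In particular, unbranched structures are exceptional.

\begin{theoremx}\label{thm_main}
Let $\rho:\Gamma\to\PSL(2,\C)$ be any representation and let $n\ge0$. Any two nonexceptional structures in $\mathcal M_{n,\rho}$ are virtually equivalent, and none of them is virtually equivalent to an exceptional structure.
\end{theoremx}

The main step is a debubbling theorem for arbitrary holonomy.

\begin{theoremx}\label{thm_debubbling}
A branched projective structure is nonexceptional if and only if its lift to some finite unramified covering of $S$ is equivalent to a bubbling.
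\end{theoremx}

\begin{corollaryx}\label{cor_main}
All the structures in $\mathcal M_{n,\rho}$ are virtually equivalent in each of the following cases:
\begin{itemize}
\item[(i)] $n>2g-2$;
\item[(ii)] $n=2g-2$ and $\rho$ is nonelementary;
\item[(iii)] $n\ge1$, $\rho$ is injective, and its image is not a dense subgroup of a conjugate of $\PSL(2,\R)$.
\end{itemize}
\end{corollaryx}

By \cite{DK}, the condition on $\rho$ in (iii) holds for almost every representation in both components of the representation variety. Note that an unramified covering preserves the ratio $n/(2g-2)$. So lifting does not bring a structure into the range of large degrees, where connectedness follows from the Riemann--Roch theorem.

The coverings cannot be removed from these statements. If $\rho$ is trivial, $g\ge3$ and $n=2g+2$, the structures are the hyperelliptic double coverings of the sphere. They are nonexceptional and contain no bubble. They form infinitely many components, since the isotopy class of the hyperelliptic involution is locally constant. We do not know whether coverings are needed when $\rho$ is nonelementary, so the question of \cite{CDF} on the surface $S$ itself remains open. Nor do we decide when two exceptional structures are virtually equivalent.

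\subsection*{Structure of the Paper}

Section \ref{sec_moves} recalls the surgeries of \cite{CDF} and introduces \emph{tight} planes, in which no compactly supported deformation produces a bubble. The word is borrowed from contact topology. We show that if the universal covering of a nonexceptional structure is tight, then some path has two lifts from the same point, of which exactly one goes to infinity.

Section \ref{sec_gathering} shows that in a tight universal covering one can gather arbitrarily many branch points at a single point. The tool is the stratification by maximal discs of Thurston and Kulkarni--Pinkall.

Section \ref{sec_bubbles} proves theorem \ref{thm_debubbling}. We send the gathered point to infinity and rescale. This shows that tightness passes to ramified coverings of $\tS$. A tower of double coverings, an idea that goes back to Papakyriakopoulos, then separates the two lifts found in section \ref{sec_moves} and leads to a bubble.

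Section \ref{sec_connected} deduces theorem \ref{thm_main}, by showing that a bounded number of bubbles can be reused all along a long cyclic covering.

\subsection*{Notations}

Diameters and lengths in $\CP^1$ refer to a fixed spherical metric. A \emph{round arc} is a compact arc contained in a circle. A \emph{polygonal path} is a concatenation of finitely many round arcs. \emph{Trees} in $\CP^1$ are finite and have round edges. A \emph{branched plane} is a pair $(Z,F)$, where $Z$ is homeomorphic to $\R^2$ and $F:Z\to\CP^1$ is a branched map.

\section{Moving Branch Points}\label{sec_moves}

\subsection{Moves, Slides and Bubbles}

The material of this subsection is essentially in \cite[Section 2 and Appendix]{CDF}.

Let $F:Z\to\CP^1$ be a branched map and $\Delta\subset\CP^1$ a closed topological disc. A \emph{proper disc over $\Delta$} is a closed disc $U\subset Z$, with no branch point on its boundary, such that $F:U\to\Delta$ is a ramified covering. It is a connected component of $F^{-1}(\Delta)$. Every point of $Z$ has a basis of neighborhoods that are proper discs over round discs.

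A \emph{move} replaces $F|_U$ by another ramified covering $U\to\Delta$ with the same boundary values. Two branched planes are \emph{equivalent} if one is isomorphic to the result of finitely many moves on the other. They then coincide outside compact sets. For a structure on $S$, one takes $U$ embedded in $S$ and performs the move equivariantly.

\begin{lemma}\label{lem_stability}
Let $K\subset Z$ be compact, and let $U_j$ be small disjoint proper discs around the branch points in $K$. Let $F'$ be a branched map sufficiently close to $F$, uniformly on a fixed neighborhood of $K\cup\bigcup U_j$. After moves on $F'$ supported near the $U_j$, there is an embedding $\iota:K\to Z$ with $F'\circ\iota=F$. It is close to the inclusion outside the $U_j$.
\end{lemma}

\begin{proof}
By a degree count, $F'$ is injective on the small discs that stay away from the branch points of $F$. So the formula $\iota=F'^{-1}\circ F$ defines an embedding close to the inclusion outside the interiors of the $U_j$. The curve $\iota(\partial U_j)$ bounds a proper disc of $F'$ over $F(U_j)$. Extend $\iota$ to a homeomorphism from $U_j$ onto this disc, and replace $F'$ there by $F\circ\iota^{-1}$.
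\end{proof}

Hence the ends of a continuous family of branched maps, either equivariant or constant outside a compact set, differ by finitely many moves and isotopies. Conversely, Alexander's trick deforms any ramified covering between two discs, relative to the boundary, to the cone on its boundary values. This cone is a cyclic covering, ramified over a point that we may choose. So moves and isotopies generate the equivalence relation of the introduction.

\paragraph*{Slides} A \emph{bundle} is a finite family of injective lifts of one polygonal path, which issue from the same point and are otherwise pairwise disjoint. A bundle of $N$ lifts divides a neighborhood of its origin into $N$ corners. To \emph{slide} along the bundle, cut the surface along the $N$ lifts, and for each corner glue its two sides to each other. The $N$ endpoints become a single point, whose local degree is the sum of their local degrees. Sliding along longer and longer initial parts is a continuous deformation, so the result is equivalent to the original surface. The lifts may pass through branch points.

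\paragraph*{Bubbles} A \emph{bubble} is a closed disc bounded by two lifts of a simple arc $I$, whose interior is mapped homeomorphically onto $\CP^1\setminus I$. A structure contains a bubble if and only if it is a bubbling. The arc of a bubbling can be shrunk and then carried anywhere, in particular off the support of a given move. So the equivalence class of a bubbling of $\sigma$ depends only on the class of $\sigma$. We write $\Bub^k(\sigma)$ for the class obtained by $k$ bubblings.

\subsection{Tight Planes}

\begin{definition}
A branched plane is \emph{tight} if no equivalent plane contains a bubble.
\end{definition}

Tightness is preserved by composing $F$ with a M\"obius transformation, and by restricting to an open subset homeomorphic to a plane.

\begin{lemma}\label{lem_forest}
If $(Z,F)$ is tight and $T\subset\CP^1$ is a tree, then $F^{-1}(T)$ contains no simple closed curve.
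\end{lemma}

\begin{proof}
Suppose that such a curve bounds a disc $D$. Enlarge $T$ so that it contains the critical values of $F|_D$. The finite graph $D\cap F^{-1}(T)$ then cuts $D$ into faces, each mapped homeomorphically onto $\CP^1\setminus T$. If there are several faces, some edge has distinct faces on its two sides. It lies on a cycle that separates them, and this cycle encloses fewer faces. We may thus assume that $D$ has a single face.

Since $F$ is open, it now maps the interior of $D$ homeomorphically onto the complement of the subtree $T'=F(\partial D)$, and $\partial D$ runs once around $T'$. The two arcs of $\partial D$ over a terminal edge of $T'$ issue from the same point. If $T'$ has another edge, they form a bundle, and sliding along it removes the terminal edge from $T'$. When one edge remains, $D$ is a bubble.
\end{proof}

In particular, in a tight plane, lifts of a simple polygonal arc that leave a point in different directions never meet again.

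Let $c$ be a polygonal path. A lift of $c|_{[0,\tau)}$ either converges at time $\tau$ or leaves every compact set. In the second case we say that it \emph{dies} at time $\tau$. A lift defined on the whole interval of $c$ is \emph{complete}. A \emph{dying ray} is a lift of a round arc that dies at the endpoint of the arc. This endpoint is the \emph{end value} of the ray.

\begin{lemma}\label{lem_dying}
Every point of a tight plane is the origin of a dying ray.
\end{lemma}

\begin{proof}
Suppose that no dying ray issues from $z$, and that $F(z)=0$. Let $E$ be the union of all the lifts from $z$ of the meridians from $0$ to $\infty$. Then $E$ is relatively compact. Otherwise, stop these lifts when they first leave the sets of a compact exhaustion. Ascoli's theorem for the pulled back spherical metric and a diagonal argument give an unbounded lift of part of a meridian, that is, a dying ray.

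So $E$ contains finitely many branch points. Let $T$ be the union of $\infty$ and of the meridian arcs joining $\infty$ to their nonzero values. For $v\notin T$, the lifts of $[0,v]$ from $z$ meet no branch point other than $z$. They depend continuously on $v$ and fill a component of $Z\setminus F^{-1}(T)$. This component lies in $E$. A finite forest does not separate the plane, so $F^{-1}(T)$ contains a simple closed curve, contrary to lemma \ref{lem_forest}.
\end{proof}

\subsection{Exceptional Structures}

Until the end of section \ref{sec_bubbles}, we fix a structure $\sigma\in\mathcal M_{n,\rho}$ with developing map $f$. We give $\tS$ the complex structure for which $f$ is holomorphic.

\begin{proposition}\label{prop_exceptional}
The structure $\sigma$ is exceptional if and only if $f=\varphi\circ h$, where $Y$ is $\C$ or $\HH$, the map $\varphi:Y\to\CP^1$ is a local biholomorphism, and $h:\tS\to Y$ is holomorphic and equivariant for some $\rho_0:\Gamma\to\Aut(Y)$. In that case $\ker\rho_0\subset\ker\rho$, and one of the following holds:
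\begin{itemize}
\item[(i)] $Y=\C$ and $n=2g-2$;
\item[(ii)] $Y=\HH$, $n<2g-2$, and $\rho_0(\Gamma)$ is a cocompact Fuchsian group;
\item[(iii)] $Y=\HH$, $n<2g-2$, $\rho_0(\Gamma)$ is dense in $\PSL(2,\R)$, and $\varphi$ is a M\"obius transformation.
\end{itemize}
\end{proposition}

\begin{proof}
Pullbacks have such a factorization by definition. If $f$ is not onto, take for $Y$ the universal covering of its image.

Conversely, suppose $f=\varphi\circ h$. Then $\varphi\circ\rho_0(\gamma)=\rho(\gamma)\circ\varphi$, so $\ker\rho_0\subset\ker\rho$ and the Schwarzian derivative $q$ of $\varphi$ is $\rho_0$-invariant. The differential of $h$ has $n$ zeros on $S$, so $n=2g-2+\deg h^*T_Y$. If $\rho_0$ acts by isometries, the metric pulled back by $h$ is complete. Then $h$ is onto and the action is cocompact.

Suppose $Y=\C$. The bundle $h^*T_Y$ is flat, so $n=2g-2$. If $\rho_0(\Gamma)$ contains a contraction, then $q=0$. Otherwise $|q|$ is bounded by cocompactness, so $q$ is constant. Up to a M\"obius transformation, $\varphi$ is then the inclusion or an exponential, and $f$ is not onto.

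Suppose $Y=\HH$. By the Gauss--Bonnet formula, the Euler number $\deg h^*T_Y$ of $\rho_0$ is negative. So $n<2g-2$, and $\rho_0(\Gamma)$ is nonelementary, hence discrete or dense. If it is discrete, $\sigma$ is a pullback. If it is dense, then $q=0$ and $f$ is not onto.
\end{proof}

\begin{lemma}\label{lem_obstruction}
No lift of an exceptional structure is equivalent to a bubbling.
\end{lemma}

\begin{proof}
Let $F=\varphi\circ h$ be a branched map that factors through $\varphi:Y\to\CP^1$ as above. Since $\varphi$ is a local homeomorphism, two lifts by $F$ of a path from the same point have the same image under $h$.

Let $U$ be a proper disc over $\Delta$. Its monodromy is transitive and generated by lassos around the critical values. Two points in one cycle of such a lasso are ends of lifts of a path from the same point. So $h$ is constant on the fibers of $F|_U$, and $h|_U=s\circ F$ for a section $s$ of $\varphi$ over $\Delta$. The factorization therefore survives any move in $U$.

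If $F$ had a bubble, $h$ would agree on its two boundary arcs and would define a section of $\varphi$ over the whole sphere. The image of this section would be open and compact in $Y$, which is impossible.
\end{proof}

\begin{proposition}\label{prop_discrepancy}
Suppose that $(\tS,f)$ is tight and that $\sigma$ is not exceptional. Then some polygonal path has two lifts from the same point, one of which is complete while the other dies.
\end{proposition}

\begin{proof}
Suppose not. For $x\in\tS$, let $L(x)$ be the set of polygonal paths from $f(x)$ that have a complete lift from $x$. By assumption, no lift from $x$ of such a path dies. Write $x\approx y$ if $f(x)=f(y)$ and $L(x)=L(y)$. This is a $\Gamma$-invariant equivalence relation. If $x\approx y$, the endpoints of any two complete lifts of a path from $x$ and from $y$ are again related.

Let $f(x)=f(x')$, and take small proper discs $U$, $U'$ around $x$, $x'$ over the same round disc centered at $f(x)$. Let $y\in U$ and $y'\in U'$ satisfy $f(y)=f(y')$. Lifting a radius shows that $y\approx y'$ if and only if $x\approx x'$. Hence $Y_0=\tS/\!\approx$ is a connected Hausdorff surface, on which $f$ induces a local homeomorphism to $\CP^1$.

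If $Y_0$ were compact, this map would be a homeomorphism. Then $f$ would be onto and $L(x)$ would depend only on $f(x)$. This contradicts lemma \ref{lem_dying}, since a short final part of the arc under a dying ray has a complete lift near any preimage of the end value. So the universal covering $Y$ of $Y_0$ is $\C$ or $\HH$. The quotient map lifts to an equivariant map $\tS\to Y$, and $\sigma$ is exceptional by proposition \ref{prop_exceptional}.
\end{proof}

\section{Gathering Branch Points}\label{sec_gathering}

We give $\tS$ its Poincar\'e metric. Unless stated otherwise, balls are centered at a fixed origin. Let $\Phi$ be a closed ball whose translates cover $\tS$.

\subsection{Consequences of Cocompactness}

\begin{lemma}\label{lem_estimates}
Let $K\subset\tS$ be compact.
\begin{itemize}
\item[(i)] There is $\delta>0$ such that every path of diameter at least $1$ that meets $K$ has an image under $f$ of diameter at least $\delta$.
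\item[(ii)] For a circle $\Theta$, the number of pairwise disjoint arcs in $f^{-1}(\Theta)$ that meet $K$ and have diameter at least $1$ is bounded independently of $\Theta$.
\item[(iii)] Let $\beta:[0,1)\to\tS$ be a dying ray, and choose $\gamma_t\in\Gamma$ with $\gamma_t\beta(t)\in\Phi$. For every neighborhood $\Delta$ of the end value, the diameter of $\rho(\gamma_t)(\CP^1\setminus\Delta)$ tends to $0$ as $t\to1$.
\end{itemize}
\end{lemma}

\begin{proof}
A path as in (i) has a subpath of diameter at least $1/2$ in the closed $1$-neighborhood $K'$ of $K$. The map $f$ is constant on no nontrivial continuum. By compactness, the image of this subpath has diameter at least some $\delta>0$. This gives (i). It also gives (ii), since the fibers of $f|_{K'}$ have bounded cardinality and circles have bounded length.

For (iii), let $\Delta_t$ be the smallest closed round disc centered at the end value that contains $f(\beta[t,1))$. By (i), $\rho(\gamma_t)\Delta_t$ has diameter at least $\delta$. It is separated from $\rho(\gamma_t)(\CP^1\setminus\Delta)$ by a round annulus whose modulus tends to infinity.
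\end{proof}

\subsection{Steering a Dying Ray to a Branch Point}

Let $\beta$ be a dying ray in $\tS$ and $\Delta$ an open neighborhood of its end value. A \emph{detour of $\beta$ in $\Delta$} is a lift of a \emph{simple} polygonal arc, which follows $\beta$ up to a point of $f^{-1}(\Delta)$, and such that the rest of the arc, endpoint included, lies in $\Delta$. A detour may die at its end. We say that $\beta$ is \emph{blocked} if, for some $\Delta$, no detour in $\Delta$ ends at a branch point.

Being blocked is $\Gamma$-invariant and depends only on the tail of $\beta$. It is also hereditary: if a detour in such a $\Delta$ dies, then its last round piece is a blocked ray. Indeed, a detour of that piece in a small enough disc is a detour of $\beta$ in $\Delta$.

\begin{proposition}\label{prop_steering}
If $n\ge1$, no dying ray in $\tS$ is blocked.
\end{proposition}

Let $M$ be the complement of the branch points in $\tS$. A \emph{round disc} of $M$ is an open set $D$ mapped by $f$ homeomorphically onto a round disc. At a point of $\partial f(D)$, the inverse map $f(D)\to D$ converges to a point of $M$, converges to a branch point, or tends to infinity in $\tS$. The boundary point is \emph{singular} in the last two cases, and \emph{ideal} in the last one. A round disc with at least two singular points is maximal. Its \emph{core} is the hyperbolic convex hull of its singular points. We use the following facts, applied to the universal covering of $M$; see \cite{KP,KT}, and the accounts in \cite[Section 4]{Dum} and \cite[Section 2]{GM}.
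\begin{itemize}
\item[(a)] Every $y\in M$ lies in the core of a unique maximal round disc $D(y)$. This disc depends continuously on $y$. In particular, if $y_k\to y$, then each compact subset of $D(y)$ lies in $D(y_k)$ for large $k$.
\item[(b)] The boundary geodesics of the cores, including the cores reduced to one geodesic, form a lamination $\lambda$ of $M$. It carries a $\Gamma$-invariant, locally finite transverse measure of full support. The disc $D(y)$ is locally constant on $M\setminus\lambda$.
\end{itemize}
A dying ray is \emph{radial} if it is a geodesic ray of a round disc of $M$.

\begin{lemma}\label{lem_radial}
If there is a blocked ray, then there is a radial blocked ray.
\end{lemma}

\begin{proof}
Choose a coordinate and a parameter in which the blocked ray satisfies $f(\beta(t))=t$ for real $t\ge t_0$. Take $R>|t_0|$ such that no detour in $\{|z|>R\}$ ends at a branch point. In particular $\beta(t)\in M$ for $t>R$. Let $r(t)$ be the radius of the largest Euclidean disc centered at $t$ that lifts to a round disc of $M$ around $\beta(t)$.

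Suppose $r(t)<t-R$ for some $t>R$. The disc has a singular point on its boundary. This point is not real, because the real diameter and its endpoints lift to a part of $\beta$. The radius to it therefore gives a detour. So the point is ideal, and the radius is a radial blocked ray.

Otherwise the discs with center $t$ and radius $t-R$ all lift. Their union is the half-plane $\{\operatorname{Re}z>R\}$, in which the tail of $\beta$ is a geodesic ray.
\end{proof}

A \emph{source} is a round disc $D$ with at least two ideal points, one of which, called $e$, has the following property. Consider any lift of a simple polygonal arc starting at $e$, whose first piece is a geodesic ray of $D$ coming from $e$. Then this lift does not end at a branch point, and if it dies at its end, its tail is a blocked ray.

\begin{lemma}\label{lem_source}
Let $\beta$ be a radial blocked ray. Suppose that the projection of $\beta$ to $S$ accumulates on the projection of $y\in\tS$. Then $y\in M$ and $D(y)$ is a source.
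\end{lemma}

\begin{proof}
Parametrize the round disc of $\beta$ by a map $s$ from the right half-plane, so that $f\circ s$ is a M\"obius transformation and $\beta=s([1,\infty))$. There are $t_k\to\infty$ and $\gamma_k\in\Gamma$ such that the maps $s_k(z)=\gamma_ks(t_kz)$ satisfy $s_k(1)\to y$. By Montel's theorem we may assume that $s_k$ converges to a holomorphic map $s_\infty$. Each $A_k=f\circ s_k$ is a M\"obius transformation. Note that $s_k([1,\infty))$ is unbounded, and that the diameter of $s_k([1/t_k,1])$ tends to infinity.

Suppose that $s_\infty$ is constant. Then a subsequence of $A_k$ converges to $f(y)$, locally uniformly both in the half-plane and outside a single point of the sphere. The convergence is thus uniform on $[0,1]$ or on $[1,\infty]$. This contradicts lemma \ref{lem_estimates}(i).

So $A_k$ converges to a M\"obius transformation $A$, and $s_\infty$ parametrizes a round disc $D$ of $M$. If $s_\infty$ converged at $0$, then for small $\varepsilon$ and large $k$ the path $s_k((0,\varepsilon])$ would stay in a proper disc around the limit. This is impossible, so $e=A(0)$ is ideal. For the same reason $A(\infty)$ is ideal. Hence $y$ lies in the core of $D$, and $D=D(y)$.

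Let $a$ be a lift of a simple arc $c$ from $e$, as in the definition of a source. Take a small closed round disc $W$ centered at $e$ that meets $c$ only in an initial part of its first piece. Let $\Delta$ be a neighborhood in which $\beta$ is blocked. For large $k$, the interior of $W$ contains $\rho(\gamma_k)(\CP^1\setminus\Delta)$ and the initial value of $\gamma_k\beta$. Follow $\gamma_k\beta$ until its image reaches $\partial W$. For large $k$ this happens in a fixed compact subset of $D$. Then go to $a$ along the lift to $D$ of an arc of $\partial W$, and follow $a$. This path is a detour of $\gamma_k\beta$ in $\rho(\gamma_k)\Delta$, so $a$ has the required property.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop_steering}]
Suppose that there is a blocked ray. By the two lemmas, the union $\Omega$ of all sources is a nonempty open subset of $M$.

First, $\Omega\neq M$. Let $U$ be a small proper disc around a branch point $p$, over a round disc $\Delta$ centered at $f(p)$. Suppose that a source $D$ contains an interior point $y$ of $U$. The intersection of $f(D)$ with the interior of $\Delta$ is connected, so its lift to $D$ lies in $U$. In particular the ideal point $e$ is not interior to $\Delta$. Take a slightly smaller concentric closed disc $\Delta'$ containing $f(y)$. Follow the geodesic from $e$ towards $y$ until its image first meets $\Delta'$, then follow a radius to $p$. This contradicts the definition of a source.

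Next let $y\in\lambda$ lie in a source $D$. The geodesic ray of $D$ from $e$ to $y$ develops to a round arc $c_0$. The leaf through $y$ develops to a round arc, which $f(y)$ divides into two halves. One of the two closed halves meets $c_0$ only at $f(y)$. Indeed, if the two circles are distinct, they have at most one other common point. If they are equal, one half is $c_0$ itself, since both stop at the first singular point, and we take the other half. By the definition of a source, the corresponding half-leaf is a blocked ray. It is radial in $D(y)$.

By lemma \ref{lem_source}, this half-leaf stays in a compact subset of $M/\Gamma$. The flow along oriented leaves preserves the product of the transverse measure and of arclength, which is locally finite. By Poincar\'e's recurrence theorem, for almost every $y\in\lambda\cap\Omega$ the half-leaf accumulates on $y$ modulo $\Gamma$. For such $y$, lemma \ref{lem_source} says that $D(y)$ is a source. The measure has full support, so (a) gives $D(y)\subset\Omega$ for every $y\in\lambda\cap\Omega$.

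The same holds for a point $y\notin\lambda$ of a source $D$. Indeed, either $D(y)=D$, or $D(y)=D(y')$ for a point $y'\in D\cap\lambda$ on the frontier of the component of $D\setminus\lambda$ containing $y$.

Finally, if $y_k\in\Omega$ converges to $y\in M$, then $y\in D(y_k)\subset\Omega$ for large $k$. So $\Omega$ is open and closed in the connected surface $M$, a contradiction.
\end{proof}

\subsection{Points of Large Local Degree}

\begin{proposition}\label{prop_gathering}
Suppose that $n\ge1$ and that $(\tS,f)$ is tight. For every $N$, some equivalent plane contains a bundle of $N$ lifts of $c|_{[0,1)}$, where $c$ is a round arc, at least one of which dies at time $1$.
\end{proposition}

\begin{proof}
Let $z$ be a point of local degree $N$ in a tight plane. By lemma \ref{lem_dying}, a dying ray issues from $z$. Lift its arc in the other $N-1$ directions and stop at the first death. By lemma \ref{lem_forest}, this gives a bundle as required. So it is enough to show that local degrees are unbounded in the equivalence class of $(\tS,f)$.

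Suppose that the maximal local degree $N$ is attained at a point $z$ of $(Z,F)$. Consider the simple polygonal arcs $c$ from $F(z)$, together with a bundle of $N$ lifts of $c|_{[0,1)}$ from $z$ of which at least one dies. Choose these data so that the number of convergent lifts is maximal, and let $\beta$ be a dying lift.

Let $\Delta$ be a small open round disc centered at $c(1)$. It meets $c$ only in a final part of its last piece, and the convergent lifts end in proper discs over $\overline\Delta$. Moreover, the components of $F^{-1}(\Delta)$ that meet a given compact set are relatively compact when $\Delta$ is small. So the component containing the tail of $\beta$ lies in the part of $Z$ that coincides with $\tS$. By proposition \ref{prop_steering}, this tail has a detour in $\Delta$ that ends at a branch point. We obtain a new simple arc $c'$ from $F(z)$, and we continue the other $N-1$ lifts along it.

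If all these lifts are complete, sliding along them gives a point of local degree greater than $N$. Otherwise, stop $c'$ at the first death. The lifts that converged before still converge, since they stay in their proper discs, and now the detour converges too. Both cases contradict maximality.
\end{proof}

\section{Existence of Bubbles}\label{sec_bubbles}

\subsection{Sheets That Cover Almost the Whole Sphere}

The next lemma produces a bubble from many sheets, each covering the sphere except for a small hole, that are attached to a large piece of $\tS$. We carry the sheets to a place where $\tS$ covers the hole.

\begin{lemma}\label{lem_large}
Suppose that $f$ is onto. Let $e\in\CP^1$, let $H_k$ be open round discs converging to $\{e\}$, and let $\Phi'\subset\tS$ be compact. There is no sequence of tight planes $(Z_k,F_k)$ with the following properties.
\begin{itemize}
\item[(i)] $Z_k$ contains a copy of a ball of $\tS$, with radius tending to infinity, on which $F_k=f$.
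\item[(ii)] A round arc $c$ starting in $H_k$ has a bundle of complete lifts $\beta_0,\dots,\beta_{N_k}$ with origin outside this ball, and $N_k\to\infty$.
\item[(iii)] The lift $\beta_0$ ends in $\Phi'$. The other $\beta_i$ end in distinct proper discs $V_i$ over $\CP^1\setminus H_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $e=\infty$. Fix a closed ball $K$ whose interior contains $\Phi'$ and a pole of $f$, and whose boundary contains no pole and no branch point. For large $k$ the set $K\setminus f^{-1}(H_k)$ is connected, so at most one $V_i$ meets $K$. By lemma \ref{lem_estimates}(ii), a bounded number of the $\beta_i$ meet $K$. Discard these indices $i\ge1$. Stop all the remaining lifts at the first time $\beta_0$ meets $K$, at a point $w\in\partial K$. Passing to a subsequence, we may assume that $w$ converges.

After a fixed move inside $K$, some pole in $K$ is simple. Fix $r$ so large that $K\cap\{|f|\ge r\}$ is a union of disjoint proper discs in the interior of $K$. Let $B'$ be the one around the simple pole. Join $w$ to $\partial B'$ by an embedded arc $a$ whose interior lies in the interior of $K\cap\{|f|<r\}$. We can take $a$ to consist of a bounded number of pieces, each developing to a straight segment.

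Put $\Delta=\{|z|<2r\}$. For large $k$, a move in each $V_i$ pushes its critical values off $\overline\Delta\cup c$. The arc $c$ leaves $H_k$ once and enters $\Delta$ once. So each $\beta_i$, $i\ge1$, now ends in its own copy of $\Delta$, which the other lifts avoid. Slide along the bundle. The copies of $\Delta$ are slit along $c$ and glued one after the other around the point $w$.

Define a \emph{wedge of angle $\theta$} at a point $x$ to be an open set swept out bijectively by lifts from $x$ of the open straight segments from $F_k(x)$ to $\partial\Delta$, whose directions run through an open interval of length $\theta$. A round arc turns by less than $\pi$ around its endpoint. We thus have a wedge at $w$, disjoint from $K$, whose angle tends to infinity with $k$.

A wedge can be carried along the first piece of $a$ at the cost of an angle at most $4\pi$. Indeed, it contains $m\ge\theta/2\pi-1$ segments in the direction of that piece. Between them lie $m-1$ consecutive copies of $\Delta$, slit in this direction. Slide along the piece of $a$ and the corresponding initial parts of the $m$ segments. This closes the beginning of each slit. The $m-1$ copies now form a wedge of angle $2\pi(m-1)$ at the end of the piece, disjoint from $B'$ and from the rest of $a$.

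Repeating this, we get for large $k$ a wedge of angle greater than $4\pi$ at the endpoint $w'\in\partial B'$ of $a$. It contains a copy of $\Delta$ slit radially outwards from $F_k(w')$. Hence there is a closed disc $B''$, mapped homeomorphically onto $\{|z|\le r\}$, that meets $B'$ only at $w'$. Slide along the two lifts from $w'$, in $\partial B'$ and $\partial B''$, of a counterclockwise half of the circle $|z|=r$. The disc $B''$ lies on the left of its lift and $B'$ lies on the right of its lift, so they are in the same corner. The slide glues them along this half-circle, and their union is a bubble. This contradicts tightness.
\end{proof}

Call a dying ray $\beta$ in a branched plane $(Z,F)$ \emph{standard} if its tail lies over the same arc as a dying ray $\beta^*$ of $\tS$, and the following holds. For every $R$, every compact subset of $Z$, and all $t$ close to $1$, the ball of radius $R$ around $\beta^*(t)$ embeds in $Z$, compatibly with $f$ and $F$, avoiding the compact set and with its center sent to $\beta(t)$. Every dying ray is standard if $Z$ is equivalent to $\tS$, or to a finite ramified covering of $\tS$.

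\begin{corollary}\label{cor_survivors}
Suppose that $f$ is onto. There is $N_0$ with the following property. In a tight plane, if a bundle over a round arc, defined on $[0,1)$, contains a standard dying ray, then at most $N_0$ of its lifts converge.
\end{corollary}

\begin{proof}
Suppose given such bundles with $k$ convergent lifts, $k\to\infty$. By lemma \ref{lem_forest} their limits are distinct. So they end in disjoint proper discs over a small closed round disc $\Delta$ centered at the end value, which does not contain the origin of the arc. Stop the bundle at a time $t$ close to $1$. Choose $\gamma\in\Gamma$ with $\gamma\beta^*(t)\in\Phi$, and compose $F$ with $\rho(\gamma)$. By lemma \ref{lem_estimates}(iii), we may assume that $H_k=\rho(\gamma)(\CP^1\setminus\Delta)$ has diameter less than $1/k$. A subsequence contradicts lemma \ref{lem_large}.
\end{proof}

\subsection{Ramified Coverings of a Tight Universal Covering}

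\begin{proposition}\label{prop_covers}
Suppose that $f$ is onto, that $n\ge1$, and that $(\tS,f)$ is tight. Let $\pi:\widehat Z\to\tS$ be a finite ramified covering, with finitely many branch points, where $\widehat Z$ is a plane. Then $(\widehat Z,f\circ\pi)$ is tight.
\end{proposition}

\begin{proof}
Suppose not, and let $d$ be the degree of $\pi$. Choose an open ball $K\supset\Phi$ containing the critical values of $\pi$, such that $\pi^{-1}(K)$ is not tight. By Alexander's trick, for every open topological disc $K'\supset K$ and every $w'\in K'$, the cyclic covering of $K'$ of degree $d$ ramified over $w'$ is equivalent to $\pi^{-1}(K')$. It is therefore not tight. We shall contradict either this or lemma \ref{lem_large}.

\emph{Rescaling.} Take the planes $(Z,F)$, arcs $c$ and bundles $(\beta_i)$ of proposition \ref{prop_gathering}, with $N\to\infty$. We omit $N$ from the notation. By corollary \ref{cor_survivors} we may discard the convergent lifts, so that all the $\beta_i$ die at time $1$.

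Choose $t$ so close to $1$ that the $N$-neighborhoods of the tails $\beta_i[t,1)$ lie in the part of $Z$ that coincides with $\tS$, and avoid the origin of the bundle. Choose $J=[t,t']$ so that the largest diameter of the arcs $\beta_i(J)$ is $1$, say for $i=0$. Take $\gamma_i\in\Gamma$ with $\beta_i(t)\in\gamma_i\Phi$, and compose $F$ with $\rho(\gamma_0)^{-1}$. On balls of radius tending to infinity, we then have
\[
F\circ\gamma_i=m_i\circ f,\qquad m_i=\rho(\gamma_0^{-1}\gamma_i).
\]
By lemma \ref{lem_estimates}(i), the diameter of $c(J)$ is at least a constant $\delta>0$.

Fix a closed ball $K_1$ containing $\overline K$ in its interior, with no branch point on its boundary. Let $s_i<t$ be the first time $\beta_i$ meets $\gamma_iK_1$, and write $\beta_i(s_i)=\gamma_iw_i$ with $w_i\in\partial K_1$. Compactify $\PSL(2,\C)$ by the space $\CP^3$ of nonzero matrices up to scale. By the pigeonhole principle, along a subsequence there are sets $I$ of nonzero indices, with $|I|\to\infty$, such that $(m_i,w_i)$ converges to a point $(m,w)\in\CP^3\times\partial K_1$, uniformly for $i\in I$.

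\emph{First case: $m$ has rank one.} Let $e\in\CP^1$ be its image. The maps $m_i^{-1}$ converge to a constant, locally uniformly outside $e$. Choose open round discs $H$ centered at $e$, with no critical value of $F$ on their boundaries, that shrink to $e$ so slowly that the diameters of the sets $m_i^{-1}(\CP^1\setminus H)$, $i\in I$, tend to $0$. Choose $u\in J$ such that $c(u)$ is at distance at least $\delta/2$ from $e$.

For $i\in I$, the component $V_i$ of $F^{-1}(\CP^1\setminus H)$ containing $\beta_i(u)$ is a proper disc of small diameter and of degree at most $n+1$. It contains at most $n+1$ of the points $\beta_j(u)$, so the number of distinct $V_i$ tends to infinity. Neither the origin nor the tail of $\beta_i$ lies in $V_i$, so $c$ meets $H$ both before and after time $u$. A circle meets a round disc in a connected set, so $c$ starts in $H$. The bundles stopped at time $u$ contradict lemma \ref{lem_large}.

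\emph{Second case: $m$ is invertible.} Composing $F$ with $m^{-1}$ and changing $\delta$, we may assume that $m$ is the identity. Let $K_2$ be a ball slightly larger than $K_1$, and let $K_3$ have three times its radius. By lemma \ref{lem_estimates}(ii), each $\gamma_iK_3$ meets a bounded number of the $\beta_j$. A directed graph of bounded outdegree has an independent set containing a fixed proportion of its vertices. So for large $N$ we can keep $d$ indices of $I$, such that $\beta_j$ avoids $\gamma_iK_3$ for $i\ne j$. The balls $\gamma_iK_2$ are then pairwise disjoint.

Let $s$ be the smallest of the $d$ times $s_i$. The points $c(s_i)$ converge to $f(w)$. On its circle, the arc $c[0,t]$ is followed by the arc $c(J)$ of diameter at least $\delta$. Hence the subarcs $c[s,s_i]$ are short, and $\gamma_i^{-1}\beta_i(s)\to w$.

Fix a small convex neighborhood $W$ of $w$, relatively compact in the interior of $K_2$, that $f$ maps homeomorphically onto a round disc of diameter less than $\delta$. Fix an open ball $K^-\supset K$, slightly smaller than $K_1$, that meets $W$ and contains all the branch points of $K_1$. Then $K'=K^-\cup W$ is a topological disc.

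Since $m_i\circ f\to f$, lemma \ref{lem_stability} applies. After moves near the branch points of the $\gamma_iK^-$, there are embeddings $\iota_i:K'\to\gamma_iK_2$ with $F\circ\iota_i=f$. The paths $\beta_j[0,s]$ avoid the interior of $\gamma_iK_1$. So they are not affected by these moves, and they avoid $\iota_i(K^-)$. The set $c[0,s]\cap f(W)$ is a single arc from the boundary of $f(W)$ to $c(s)$. Let $b$ be its lift to $W$, and let $w'$ be the endpoint of $b$. The bundle stopped at time $s$ meets $\iota_i(K')$ exactly along $\iota_i(b)$.

Sliding along this bundle cuts the $d$ copies of $K'$ along $b$ and glues them cyclically. So a tight plane contains the cyclic covering of $K'$ of degree $d$ ramified over $w'$. This is the desired contradiction.
\end{proof}

\subsection{Debubbling in a Finite Covering}

\begin{lemma}\label{lem_tower}
Let $a$ be a finite edge path in a simplicial graph embedded in a plane. Then $a$ has an injective lift to some finite ramified covering of the plane by a plane.
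\end{lemma}

\begin{proof}
We argue by induction on the number of edges. Suppose that an initial part of $a$ lifts to an embedded arc $A$ ending at $v$, and lift the next edge from $v$. If it ends outside $A$, we are done. Otherwise it ends at a vertex $u\neq v$ of $A$. Pass to the double covering ramified over $v$, which is again a plane. The arc $A$ has two lifts $A'$ and $A''$, which meet only over $v$. One lift of the edge ends on $A''$, and it extends $A'$ to an embedded arc.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_debubbling}]
One implication is lemma \ref{lem_obstruction}. Suppose that $\sigma$ is not exceptional. Then $f$ is onto and $n\ge1$.

Assume that $(\tS,f)$ is tight. By proposition \ref{prop_discrepancy}, a polygonal path $c$ has two lifts from the same point: a complete lift $\alpha$, and a lift $\beta$ that dies, say at time $1$. Choose $t_0<1$ in the last piece of $c$ such that $\beta(t_0,1)$ is disjoint from $\alpha[0,1]\cup\beta[0,t_0]$. Apply lemma \ref{lem_tower} to the reverse of $\alpha$ followed by $\beta|_{[0,t_0]}$. In the resulting covering, $\alpha$ and $\beta$ have injective lifts $\widehat\alpha$ and $\widehat\beta$ that meet only at their origin.

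Pass further to the cyclic covering of degree $N_0+1$ ramified over $\widehat\alpha(t_0)$. It is tight by proposition \ref{prop_covers}. Lift $\widehat\alpha$ and $\widehat\beta$ from a common point, and slide along them up to time $t_0$. From the new point, the round arc $c[t_0,1]$ has a bundle made of $N_0+1$ convergent lifts and a standard dying ray. This contradicts corollary \ref{cor_survivors}.

So finitely many moves on $(\tS,f)$ produce a bubble. These moves and the bubble lie in a ball of $\tS$. Since $\Gamma$ is residually finite, this ball embeds in a finite covering of $S$, where we can perform the same moves.
\end{proof}

\section{Connecting Two Structures in a Finite Covering}\label{sec_connected}

\subsection{Large Branching Degree}

The following is a standard application of the Riemann--Roch theorem. The bound is not optimal.

\begin{lemma}\label{lem_large_degree}
If $n>8g-6$, any two structures in $\mathcal M_{n,\rho}$ are equivalent.
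\end{lemma}

\begin{proof}
The flat $\CP^1$-bundle of $\rho$ is the projectivization of a rank $2$ bundle $E$ with a projectively flat connection. For each complex structure $X$ on $S$, the connection makes $E$ holomorphic. The structures with holonomy $\rho$ on $X$ are the nonflat holomorphic sections of $\mathbb P(E)$. A line subbundle $L$ gives a section of self-intersection $\deg E-2\deg L$. This number is $0$ for a flat section, and it is the branching degree minus $2g-2$ otherwise. So it is always at least $2-2g$.

Let $L$ be any line bundle with $\deg E-2\deg L=n-2g+2$, and let $x\in X$. If $H^1(X,E\otimes L^{-1}(-x))\neq0$, Serre duality gives a nonzero map $E\to K_X\otimes L(x)$. Its kernel is a section of self-intersection at most $6g-4-n<2-2g$, which is impossible. So $E\otimes L^{-1}$ is globally generated and has no higher cohomology. Since it has rank $2$, the sections that vanish somewhere form a proper algebraic subset of $H^0(X,E\otimes L^{-1})$.

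Let $X$ run along a path joining the complex structures of the two given structures, and let $L$ vary. The spaces $H^0(X,E\otimes L^{-1})$ form a vector bundle over a connected base. The nowhere vanishing sections form an open subset with nonempty connected fibers, which is therefore path connected. The associated sections of $\mathbb P(E)$ have positive self-intersection, so they are not flat. We get a path in $\mathcal M_{n,\rho}$.
\end{proof}

\subsection{Reusing Bubbles in Cyclic Coverings}

Fix a surjection $\Gamma\to\Z$, and let $S_N\to S$ be the associated cyclic covering of degree $N$. We write $\tau_N$ for the lift of a structure $\tau$.

\begin{proposition}\label{prop_reuse}
Let $\tau,\tau'\in\mathcal M_{n,\rho}$. There is $\kappa$ such that $\Bub^\kappa(\tau_N)=\Bub^\kappa(\tau'_N)$ for all $N$.
\end{proposition}

\begin{proof}
By lemma \ref{lem_large_degree}, $\Bub^k(\tau)=\Bub^k(\tau')$ for some $k$. A homeomorphism of $S$ isotopic to the identity is a product of homeomorphisms supported in discs. So we pass from the developing map of $\tau$ to that of $\tau'$ by $m$ operations, supported in closed discs $U_1,\dots,U_m$ of $S$: first $k$ bubblings, then moves and isotopies, then $k$ debubblings.

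Fix a lift of each $U_i$ to the infinite cyclic covering. Its translates give the lifts $U_{i,j}\subset S_N$, $j\in\Z/N$. Write $|j|$ for the distance from $j$ to $0$ in $\Z/N$. There is an integer $C$, independent of $N$, such that $U_{i,j}$ and $U_{i',j'}$ are disjoint when $|j-j'|>C$. Let $(i,j)$ denote the lift to $U_{i,j}$ of the $i$-th operation. Performing these operations in the order of increasing $i$ turns $\tau_N$ into $\tau'_N$.

Now perform $(i,j)$ at time $(C+1)i+|j|$ instead, breaking ties arbitrarily. Two operations whose supports meet keep their relative order, and operations with disjoint supports commute. So the new sequence is well defined and has the same result. For fixed $j$, the operations $(i,j)$ all occur within a time interval of length less than $(C+1)m$. At any moment, there are thus at most $2(C+1)m$ values of $j$ for which they have begun but not ended.

Let $b$ be the number of bubblings minus the number of debubblings performed so far, and let $\upsilon$ be the current structure. We have $0\le b\le\kappa$, where $\kappa=2k(C+1)m$. The class $\Bub^{\kappa-b}(\upsilon)$ does not change along the sequence, and the proposition follows.
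\end{proof}

\subsection{The Holonomy Fibers}

\begin{proof}[Proof of theorem \ref{thm_main}]
By theorem \ref{thm_debubbling}, being exceptional is invariant under virtual equivalence. Let $\sigma,\sigma'\in\mathcal M_{n,\rho}$ be nonexceptional. By the same theorem, after replacing $S$ by a finite covering and moving branch points, they are bubblings of structures $\tau$ and $\tau'$. These have the same holonomy and the same degree. In the cyclic covering of degree $N$, each bubble has $N$ lifts. So $\sigma_N$ belongs to $\Bub^N(\tau_N)$ and $\sigma'_N$ belongs to $\Bub^N(\tau'_N)$. By proposition \ref{prop_reuse}, these two classes are equal for $N\ge\kappa$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor_main}]
Suppose that $\mathcal M_{n,\rho}$ contains an exceptional structure, and consider the three cases of proposition \ref{prop_exceptional}. In the first, $n=2g-2$ and $\rho(\Gamma)$ is solvable, so $\rho$ is elementary and not injective. In the second, $n<2g-2$. If moreover $\rho$ is injective, then $\rho_0$ is discrete and injective, so its Euler number $n-2g+2$ equals $2-2g$, and $n=0$. In the third, $n<2g-2$ and $\rho(\Gamma)$ is dense in a conjugate of $\PSL(2,\R)$. Each hypothesis of the corollary excludes all three cases, so theorem \ref{thm_main} applies.
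\end{proof}

\end{document}
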